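\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\ex}{{\rm Ex}\,}
\newcommand{\apex}{{\rm apex}}
\newcommand{\rd}{{\rm rd}}
\newcommand{\eps}{\varepsilon}

\title{Almost all graphs with few disjoint excluded minors\\ have a small blocker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cb$ be a finite set of graphs, and let $R_n$ be drawn uniformly from the graphs on $\{1,\dots,n\}$ with at most $k$ disjoint minors in $\cb$. Let $a$ be the least number of vertices whose deletion turns some graph in $\cb$ into a disjoint union of paths, and suppose $a\ge1$. We prove that with probability $1-e^{-\Omega(\sqrt n)}$ all minors in $\cb$ can be destroyed by deleting $ak$ vertices of $R_n$. Thus the Erd\H{o}s--P\'osa property holds for almost all graphs, with a linear bound, even when no graph in $\cb$ is planar. For large $k$ the bound $ak$ is attained, and we determine the structure of $R_n$: it has a unique set of $a(k+1)-1$ vertices that meets each subgraph with a minor in $\cb$ in at least $a$ vertices.

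For $a=2$ and every $k$ we prove the structural dichotomy conjectured by Kurauskas. We show that its error probability can be $e^{-\Theta(\sqrt n)}$, and so need not be exponentially small as he conjectured. Finally, for every $t\ge4$ and all large $k$, the number of graphs with at most $k$ disjoint minors $K_t$ is asymptotic to $c\,n^{-5/2}\gamma^n n!$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and classes of graphs are closed under isomorphism. We write $\ca_n$ for the members of a class $\ca$ with vertex set $[n]=\{1,\dots,n\}$, and $R_n\in_u\ca$ for a uniformly random member of $\ca_n$. If $(|\ca_n|/n!)^{1/n}$ converges, its limit $\gamma(\ca)$ is the \emph{growth constant} of $\ca$. The class $\apex^k\ca$ consists of the graphs that can be brought into $\ca$ by deleting at most $k$ vertices.

Fix a finite non-empty set $\cb$ of graphs. A \emph{$\cb$-subgraph} is a subgraph with a minor in $\cb$. The class $\ex(k+1)\cb$ consists of the graphs without $k+1$ vertex-disjoint $\cb$-subgraphs, and for $k=0$ we write $\ex\cb$. A \emph{$j$-fold blocker} of $G$ is a set that contains at least $j$ vertices of every $\cb$-subgraph. For $j=1$ we call it a \emph{blocker}, and $\tau(G)$ denotes the least size of a blocker. Let $\rd^j_l\cb$ be the class of graphs with a $j$-fold blocker of size at most $l$. Clearly
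\[
\rd^{j}_{j(k+1)-1}\cb\subseteq\ex(k+1)\cb .
\]
The $2$-fold blockers are the \emph{redundant} blockers of \cite{kur}, and we abbreviate $\rd^2_l$ to $\rd_l$.

Erd\H{o}s and P\'osa \cite{ep} proved that $\tau$ is bounded on $\ex(k+1)\{K_3\}$. Robertson and Seymour \cite{rs5} showed that this holds with $K_3$ replaced by any planar graph $H$, and that it fails for non-planar $H$. For planar $H$ containing a cycle, the best bound has order $k\log k$ \cite{chjr}. For non-planar $H$, bounds are known after relaxing disjointness \cite{liu} or restricting the host graphs \cite{pptw}.

We study $\tau$ for a typical graph of $\ex(k+1)\cb$. The answer depends on one parameter. Let $a=a(\cb)$ be the least number of vertices whose deletion from some graph in $\cb$ leaves a disjoint union of paths. A \emph{$j$-fan} is a path together with $j$ further vertices joined to every vertex of the path, so $a$ is also the least $j$ for which $\ex\cb$ does not contain all $j$-fans. For example, $a(\{K_t\})=t-2$ and $a(\{K_5,K_{3,3}\})=3$. \emph{We assume throughout that $a\ge1$}, that is, that $\ex\cb$ contains all paths.

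The subject began with the following theorem of Kurauskas and McDiarmid, proved for $K_3$ in \cite{km1} and in general in \cite{km2}.

\begin{theorem}[\cite{km2}]\label{thm.km}
Suppose that the graphs in $\cb$ are $2$-connected and $a=1$. For fixed $k\ge1$, the graph $R_n\in_u\ex(k+1)\cb$ has a blocker of size $k$ with probability $1-e^{-\Theta(n)}$.
\end{theorem}

Kurauskas \cite{kur} considered $2$-connected excluded minors with $a=2$, assuming also that $\ex\cb$ omits some $K_{3,t}$. He showed that for large $k$ the generating functions of $\ex(k+1)\cb$ and $\rd_{2k+1}\cb$ have the same radius of convergence, and he found the typical structure for $\cb=\{K_4\}$. In \cite[Section 9]{kur} he conjectured a description of the typical structure for all these $\cb$, and asked about larger $a$ and about sets $\cb$ containing no planar graph. We know of no earlier result on typical graphs in the non-planar case. Our first two theorems need no assumption on $\cb$ other than $a\ge1$.

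\begin{theorem}\label{thm.ep}
Let $k\ge1$ be fixed and let $R_n\in_u\ex(k+1)\cb$. Then $\tau(R_n)\le ak$ with probability $1-e^{-\Omega(\sqrt n)}$.
\end{theorem}

The next theorem shows that $ak$ is best possible for every $\cb$, and identifies the dominating subclass. Let $\cf=\cf(\cb)$ be the class of graphs whose complete join with $K_{a-1}$ is in $\ex\cb$. It is minor-closed and contains all paths.

\begin{theorem}\label{thm.structure}
There is $k_0=k_0(\cb)$ such that the following holds for each fixed $k\ge k_0$. With probability $1-e^{-\Omega(\sqrt n)}$, the graph $R_n\in_u\ex(k+1)\cb$ has a unique $a$-fold blocker of size $a(k+1)-1$, and $\tau(R_n)=ak$. Furthermore,
\[
\gamma(\ex(k+1)\cb)\sim 2^{a(k+1)-1}\gamma(\cf)\qquad\text{as }k\to\infty .
\]
\end{theorem}

For instance, if $k$ is large, almost every graph without $k+1$ disjoint non-planar subgraphs has $3k+2$ vertices of which every non-planar subgraph contains at least three. When $a=2$ we can treat every $k$.

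\begin{theorem}\label{thm.two}
Suppose $a=2$. For each fixed $k\ge1$, with probability $1-e^{-\Omega(\sqrt n)}$ the graph $R_n\in_u\ex(k+1)\cb$ belongs to
\[
\apex^k(\ex\cb)\cup\rd_{2k+1}\cb .
\]
There is $k_1=k_1(\cb)$ such that the first class alone suffices for $k<k_1$, and the second alone suffices for $k>k_1$.
\end{theorem}

This is the dichotomy conjectured in \cite{kur}, except that the conjecture has error probability $e^{-\Omega(n)}$. That strengthening is false, already for outerplanar graphs.

\begin{theorem}\label{thm.sharp}
Let $\cb=\{K_{2,3},K_4\}$, let $k\ge2$ and let $R_n\in_u\ex(k+1)\cb$. Then $\tau(R_n)>2k$ with probability $e^{-\Theta(\sqrt n)}$.
\end{theorem}

All graphs in the two classes of Theorem~\ref{thm.two} have $\tau\le2k$. Hence the order of the error exponent is best possible in each of Theorems~\ref{thm.ep}--\ref{thm.two}.

Our last result extends the counting formula proved for $K_4$ in \cite{kur} to all complete graphs, for large $k$. Its proof needs no description of the graphs in $\ex K_t$.

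\begin{theorem}\label{thm.Kt}
For every $t\ge4$ and all sufficiently large $k$ there are $c,\gamma>0$, depending on $t$ and $k$, such that
\[
|(\ex(k+1)K_t)_n|=(1+o(1))\,c\,n^{-5/2}\gamma^n n! .
\]
\end{theorem}

The proofs in \cite{km1,km2,kur} start from a blocker of bounded size, which the Erd\H{o}s--P\'osa property provides. We start from the inequality $\gamma(\ex(k+1)\cb)\ge2\gamma(\ex k\cb)$. It forces a typical graph to contain many small subgraphs, each with $k$ disjoint minors in $\cb$. We then show that some of them lie along a long fan, in a part of the graph that can be deleted without losing any small minor. This part plays the role of the spikes in \cite{km1,km2,kur}. The count that produces it is in the spirit of Kesten's pattern theorem \cite{kesten} and of the appearances theorem of McDiarmid, Steger and Welsh \cite{msw}.

Section~\ref{sec.def} collects definitions and tools. Section~\ref{sec.struct} proves a general structural result, Theorem~\ref{thm.chain}, from which we derive Theorems~\ref{thm.ep}--\ref{thm.two} in Section~\ref{sec.blockers}. Theorem~\ref{thm.Kt} is proved in Section~\ref{sec.Kt} and Theorem~\ref{thm.sharp} in Section~\ref{sec.outer}. Section~\ref{sec.concl} lists open questions.

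\section{Definitions and preliminaries}\label{sec.def}

A set of vertices is \emph{connected} if it is non-empty and induces a connected graph. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$.

\subsection{Admissible classes}

Call a class $\ca$ \emph{admissible} if it is closed under subgraphs, contains all paths, and is contained in $\cm=\ex K_t$ for some $t$. The classes $\ex(k+1)\cb$, $\rd_l\cb$ and $\cf$ are admissible. Given $\ca$, we fix $\cm$ and an integer $\lambda\ge t$ such that the following hold for every $n$ and every $n$-vertex graph $G\in\cm$.
\begin{itemize}
\item[(F1)] $G$ has at most $\lambda n$ edges \cite{mader}.
\item[(F2)] $\cm$ has at most $\lambda^n$ non-isomorphic $n$-vertex graphs \cite{afs}. In particular $|\cm_n|\le\lambda^nn!$, as first shown in \cite{nstw}.
\item[(F3)] For each $r\ge1$, one can delete at most $\lambda n/\sqrt r$ vertices of $G$ so that all components have at most $r$ vertices. Also, $V(G)$ has an ordering in which each initial segment has at most $\lambda\sqrt n$ vertices with a neighbour outside the segment.
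\item[(F4)] Let $S\subseteq V(G)$, let $W_1,\dots,W_p$ be disjoint connected sets in $G-S$, and let $Q_i\subseteq N(W_i)\cap S$. Then the $Q_i$ take at most $\lambda(|S|+1)$ distinct values, and $|Q_i|\ge\lambda$ for at most $\lambda|S|$ indices $i$.
\end{itemize}
Both parts of (F3) follow by applying the separator theorem of \cite{ast} recursively, as in \cite{lt}. For the ordering, list a separator first and then its two sides.

Fact (F4) is also standard (cf.\ \cite{gaj}). Consider the $Q_i$ in turn. If $Q_i$ is not yet a clique, contract $W_i$ onto a vertex of $Q_i$ so as to add an edge inside $S$. By (F1) this happens $O(|S|)$ times. The other $Q_i$ are cliques of the final graph on $S$. That graph is in $\cm$, so it has bounded degeneracy and $O(|S|+1)$ cliques, each with fewer than $t$ vertices.

The next lemma combines separator encodings \cite{bbk} with approximate subadditivity \cite{dbe}. For minor-closed classes the statement was conjectured in \cite{bnw}; here it serves only as a tool.

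\begin{lemma}\label{lem.gc}
An admissible class $\ca$ has a growth constant, and $1\le\gamma(\ca)\le\lambda$.
\end{lemma}

\begin{proof}
Let $f(n)=\ln(|\ca_n|/n!)$, so that $-\ln2\le f(n)\le n\ln\lambda$. Suppose $n_1,n_2\le n$ and $\sigma=n_1+n_2-n\ge\lambda\sqrt n$. By the ordering in (F3), each graph in $\ca_n$ is the union of two induced subgraphs with $n_1$ and $n_2$ vertices. Their vertex sets can be chosen in at most $n^{2\sigma}n!/(n_1!n_2!)$ ways, so
\begin{equation}\label{eq.sub}
f(n)\le f(n_1)+f(n_2)+2\sigma\ln n .
\end{equation}
Fix $\alpha>\liminf f(n)/n$. For a large $m_0$ define $m_{i+1}=2m_i-\lceil\lambda\sqrt{2m_i}\,\rceil$. By (\ref{eq.sub}),
\[
f(m_{i+1})/m_{i+1}\le f(m_i)/m_i+O(m_i^{-1/2}\ln m_i).
\]
The errors sum to $O(m_0^{-1/2}\ln m_0)$, so we can choose $m_0$ with $f(m_i)\le\alpha m_i$ for all $i$.

For $m_i\le n<m_{i+1}$, apply (\ref{eq.sub}) with $n_1=m_i$ and $n_2=n-m_i+\lceil\lambda\sqrt n\,\rceil\le2n/3$. This gives $f(n)-\alpha n\le f(n_2)-\alpha n_2+O(\sqrt n\ln n)$. Iterating, we get $f(n)\le\alpha n+O(\sqrt n\ln n)$.
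\end{proof}

Counting the neighbourhoods of the added vertices gives $\gamma(\apex^j\ca)=2^j\gamma(\ca)$.

An \emph{$(\eps,r)$-splitting} of an $n$-vertex graph $G\in\ca$ is a set $S$ with $|S|\le3\lambda n/\sqrt r\le\eps n$ such that
\begin{itemize}
\item $G-S$ has at most $\eps n$ components, each with at most $r$ vertices;
\item every vertex outside $S$ has degree at most $r$ in $G$.
\end{itemize}
Contracting its components and applying (F1) shows that
\begin{equation}\label{eq.boundary}
\sum_{C}|N(C)|\le2\lambda\eps n,
\end{equation}
where $C$ ranges over the components of $G-S$.

\begin{lemma}\label{lem.split}
Let $\ca$ be admissible and let $\eps>0$. For every sufficiently large $r$, all but $O(2^{-n}n!)$ graphs in $\ca_n$ have an $(\eps,r)$-splitting.
\end{lemma}

\begin{proof}
Let $S$ consist of the set in (F3) and the vertices of degree greater than $r$. Then $|S|\le\delta n$, where $\delta=3\lambda/\sqrt r$. Suppose $G-S$ has more than $\eps n$ components. At least $\eps n/2$ of them have at most $2/\eps$ vertices. If $r$ is large, then by (F4) some $M\ge\eps n/4$ of these have fewer than $\lambda$ neighbours.

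Call two of these $M$ components equivalent if there is an isomorphism between them that preserves adjacency to each vertex of $S$. By (F4) there are at most $\kappa(\delta n+1)$ equivalence classes, where $\kappa$ does not depend on $r$. If the classes have sizes $m_1,m_2,\dots$, then by convexity
\[
|{\rm Aut}(G)|\ge\prod_i m_i!\ge\prod_i(m_i/e)^{m_i}\ge\Big(\frac{M}{e\kappa(\delta n+1)}\Big)^{M}\ge(2\lambda)^n
\]
for large $r$ and $n$. By (F2), at most $2^{-n}n!$ graphs in $\ca_n$ have so many automorphisms.
\end{proof}

\subsection{Folios}

We use the folios of Robertson and Seymour \cite{rs13}. A \emph{rooted graph} is a graph with a list of distinct root vertices. A \emph{rooted minor} is obtained by deleting edges, deleting non-root vertices, and contracting edges with at most one root end. The \emph{$L$-folio} is the set of isomorphism types of rooted minors with at most $L$ non-root vertices. For a given number of roots there are finitely many $L$-folios.
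\begin{itemize}
\item[(F5)] Let $G=G_0\cup G_1$, where the common vertices are the roots of $G_1$. Let $G'$ be obtained by replacing $G_1$ with a rooted graph having the same $L$-folio. Then, for each set $Z$ of roots, $G-Z$ and $G'-Z$ have the same minors on at most $L$ vertices.
\end{itemize}
To see this, take a model of such a minor. Delete the unused non-root vertices of $G_1$, and contract edges of $G_1$ inside branch sets for as long as this is possible without identifying roots. Each remaining non-root vertex of $G_1$ is a whole branch set, so what remains of $G_1$ belongs to its $L$-folio.

\section{Structural results for admissible classes}\label{sec.struct}

Throughout this section $\cp\subseteq\ca$ are admissible classes, and $G\in\ca$. A \emph{link with core $Q$} is a connected set $X$ such that $Q\subseteq N(X)$ and $G[X\cup Q]\notin\cp$. Any connected superset of $X$ that avoids $Q$ is again a link with core $Q$. A \emph{chain with core $Q$} is a sequence of disjoint links with core $Q$ in which consecutive links are adjacent. Its \emph{length} is the number of links. A chain of length at least $\lambda$ has $|Q|<\lambda$, since $K_{\lambda,\lambda}$ has a minor $K_\lambda$.

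Consider a chain of length $L$ with core $Q$, and let $X$ be the union of its links. We call the chain \emph{irrelevant} if the following holds: whenever $Z\subseteq Q$ and $G^*$ is obtained from $G$ by adding zero or more edges inside $Q$, the graphs $G^*-Z$ and $G^*-Z-X$ have the same minors on at most $L$ vertices.

\begin{theorem}\label{thm.chain}
Suppose $\gamma(\cp)<\gamma(\ca)$, and fix $L\ge1$. With probability $1-e^{-\Omega(\sqrt n)}$, the graph $R_n\in_u\ca$ has an irrelevant chain of length $L$.
\end{theorem}

\subsection{Finding many links}

\begin{lemma}\label{lem.links}
Let $\beta>\gamma(\cp)$. There are $c>0$ and $q$ such that all but $O(\beta^nn!)$ graphs in $\ca_n$ have at least $cn$ disjoint links, each with a core of size at most $q$.
\end{lemma}

\begin{proof}
Choose $\beta_0\in(\gamma(\cp),\beta)$ and $K\ge1$ with $|\cp_m|\le K\beta_0^mm!$ for all $m$. We will choose $\eps$, $r$, $c$ in this order, and put $q=r^2$. By Lemma~\ref{lem.split}, it suffices to count graphs $G$ with an $(\eps,r)$-splitting $S$ for which fewer than $cn$ components $C$ of $G-S$ are links with core $N(C)$.

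List the components in any order as $C_1,\dots,C_p$. Put $\sigma=|S|$, $n_i=|C_i|$ and $b_i=|N(C_i)|\le r^2$. The following data determine $G$.
\begin{itemize}
\item The numbers $\sigma,p,n_1,\dots,n_p$, and the set of $i$ for which $C_i$ is a link with core $N(C_i)$. There are at most $(n+1)\sum_{p\le\eps n}2^p\binom np$ choices.
\item The sets $S,C_1,\dots,C_p$. There are $n!/(\sigma!\prod n_i!)$ choices.
\item The graph in $\cm$ obtained by contracting each $C_i$. There are at most $\lambda^{\sigma+p}(\sigma+p)!\le(2\lambda)^{\sigma+p}\sigma!\,p!$ choices, and they determine the sets $N(C_i)$.
\item The graphs $G[C_i\cup N(C_i)]$. There are at most $\lambda^{r+r^2}(n_i+b_i)!$ choices for each link, and at most $K\beta_0^{n_i+b_i}(n_i+b_i)!$ for each other component.
\end{itemize}
We may divide by the $p!$ orders of the components. Using (\ref{eq.boundary}), the number of graphs is therefore at most
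\[
n!\,\beta_0^n\,\lambda^{(r+r^2)cn}\,e^{\eta(\eps)n+o(n)}\max\exp\Big(\sum_ib_i\ln(n_i+b_i)\Big).
\]
Here the maximum is over all possible data, and $\eta(\eps)$ is independent of $r$ and tends to $0$ with $\eps$.

By concavity, the indices with $b_i<\lambda$ contribute at most $\lambda\eps n\ln(\lambda+1/\eps)$ to the sum. By (F4) there are at most $\lambda\sigma$ other indices, and by (F1) their $b_i$ add up to at most $2\lambda^2\sigma$. So they contribute at most $6\lambda^3nr^{-1/2}\ln(r+r^2)$. Taking $\eps$ small, then $r$ large, and then $c$ small makes the whole bound $O(\beta^nn!)$.
\end{proof}

\subsection{Sites}

A \emph{$D$-site} is a chain $Y_0,Y_1,\dots,Y_{D+1}$, with union $C$, such that every vertex of $N(C)$ has a neighbour in $Y_0\cup Y_{D+1}$. We also refer to $C$ as the site.

\begin{lemma}\label{lem.sites}
Let $\beta>\gamma(\cp)$ and $D\ge1$. There are $c>0$ and $r$ such that all but $O(\beta^nn!)$ graphs in $\ca_n$ have at least $cn$ pairwise disjoint and non-adjacent $D$-sites, each consisting of at most $r$ vertices of degree at most $r$.
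\end{lemma}

\begin{proof}
Say that a pair $(W,Q)$ has \emph{depth $d$} if $W$ is connected and each $v\in W$ lies in the first link of a chain of length $d$ with core $Q$, all of whose links lie in $W$. A link and its core form a pair of depth $1$. We first observe:
\begin{quote}
$(*)$ If a connected set $C$ avoids $Q$ and contains disjoint sets $W',W''$ such that $(W',Q)$ and $(W'',Q)$ have depth $d$, then $(C,Q)$ has depth $d+1$.
\end{quote}
Indeed, let $v\in C$. We may assume that a shortest path in $C$ from $v$ to $W'\cup W''$ ends in $W'$. The component of $G[C\setminus W'']$ containing $v$ then contains $W'$, so it is a link. It has a neighbour in $W''$, from which we continue with a chain of length $d$.

Let $\cg(c,q,d)$ be the class of graphs $G\in\ca$ with at least $c|V(G)|$ pairs $(W,Q)$ of depth $d$, with the sets $W$ disjoint and $|Q|\le q$. Put $\eps=c/(100\lambda^2)$, take $r$ from Lemma~\ref{lem.split}, and put $c'=c/(4r)$. Let $G\in\cg(c,q,d)_n$ have an $(\eps,r)$-splitting $S$. We claim that either $G\in\cg(c',q-1,1)$, where $q\ge1$, or both of the following hold:
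\begin{itemize}
\item[(i)] $G\in\cg(c',q,d+1)$;
\item[(ii)] if $d=3D+4$, then at least $c'n$ components of $G-S$ are $D$-sites.
\end{itemize}
This implies the lemma. Start from Lemma~\ref{lem.links} and apply the claim repeatedly. Each application lowers $q$, or raises $d$ and keeps $q$, so we reach (ii) in a bounded number of steps. Only finitely many pairs $(\eps,r)$ occur, and each excludes $O(2^{-n}n!)$ graphs.

We now prove the claim. At most $\eps n$ of the sets $W$ meet $S$. Each of the others lies in a component $C$ of $G-S$, and each component contains at most $r$ of them. If $W\subseteq C$ and $Q\not\subseteq S$, then $Q\subseteq C\cup S$, so $C$ is a link with the smaller core $Q\cap S$. If this occurs for at least $cn/4$ pairs, then $G\in\cg(c',q-1,1)$. Otherwise at least $cn/2$ pairs satisfy $W\cap S=\emptyset$ and $Q\subseteq S$, and we keep only these.

By (F4), the pairs inside $C$ have at most $\lambda(|N(C)|+1)$ distinct cores. By (\ref{eq.boundary}), these numbers add up to at most $3\lambda^2\eps n\le cn/4$. So at least $cn/4$ pairs share both their component and their core with another pair. Now $(*)$ gives (i).

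For (ii), fix a chain of length $d$ inside each $W$. In each component $C$, contract every link of these chains to a node, and choose a spanning tree $T$ that contains the path formed by each chain. For each vertex of $N(C)$, mark one node of $T$ adjacent to it. Call a node \emph{special} if it is marked or has degree at least $3$ in the minimal subtree containing the marked nodes. There are at most $2|N(C)|$ special nodes in $C$, and at most $4\lambda\eps n\le cn/4$ in all.

Hence at least $c'n$ components $C$ contain a chain $X_1,\dots,X_d$ with no special node. Deleting the $d-1$ edges of this chain from $T$ partitions $C$ into a chain $X_1',\dots,X_d'$ with the same core, where $X_i\subseteq X'_i$. If $X'_i$, $X'_j$ and $X'_l$ all contained marked nodes, with $i<j<l$, then $X_j$ would be special. So at most two of the new links contain marked nodes, and among $X'_2,\dots,X'_{d-1}$ there are $D$ consecutive links containing none. Call them $Y_1,\dots,Y_D$. Merge all earlier links into $Y_0$ and all later links into $Y_{D+1}$. The result is a $D$-site.
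\end{proof}

To \emph{clean} a site with core $Q$, keep one edge $e_i$ between $Y_{i-1}$ and $Y_i$ for $1\le i\le D+1$. Delete all other edges between distinct links, and all edges from $Y_1\cup\dots\cup Y_D$ to $N(C)\setminus Q$. This leaves $N(C)$ and the graphs $G[Y_i\cup Q]$ unchanged. Disjoint non-adjacent sites can be cleaned independently.

\subsection{Proof of Theorem~\ref{thm.chain}}

Choose $\beta\in(\gamma(\cp),\gamma(\ca))$, and let $D\ge\lambda$ be large in terms of $L$ and $\lambda$. Take $c$ and $r$ from Lemma~\ref{lem.sites}. The proportion of graphs without the sites of that lemma is $e^{-\Omega(n)}$. Call a graph in $\ca_n$ \emph{bad} if it has those sites but no irrelevant chain of length $L$. Fix $\lceil cn\rceil$ of the sites in each bad graph.

Given a core $Q$, a set $U$ avoiding it, and $x\in U$, let $G\langle U,x\rangle$ be $G[U\cup Q]$ with the edges inside $Q$ removed. Root it at the vertices of $Q$, in increasing order, and at $x$. A \emph{tail} is a chain $X_0,\dots,X_L$, with core $Q$ and union $U$, such that for some $x\in X_0$:
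\begin{itemize}
\item $U$ has at most $r$ vertices, all of degree at most $r$;
\item no vertex of $U\setminus\{x\}$ has a neighbour outside $U\cup Q$;
\item $G\langle U,x\rangle$ and $G\langle X_0,x\rangle$ have the same $L$-folio.
\end{itemize}
By (F5), the chain $X_1,\dots,X_L$ in a tail is irrelevant. So a bad graph has no tail.

We can create two tails at any site by deleting edges. First clean the site. For $1\le i<j\le D+1$ put $Y_{ij}=Y_i\cup\dots\cup Y_{j-1}$. The only edges from $Y_{ij}$ to vertices outside $Y_{ij}\cup Q$ are $e_i$ and $e_j$. Let $x$ and $x'$ be their respective ends in $Y_{ij}$, and colour $\{i,j\}$ with the ordered pair of the $L$-folios of $G\langle Y_{ij},x\rangle$ and $G\langle Y_{ij},x'\rangle$.

Since $|Q|<\lambda$, the number of colours is bounded in terms of $L$ and $\lambda$. By Ramsey's theorem and the choice of $D$, there are $i_0<\dots<i_{2L+2}$ all of whose pairs have the same colour. Delete the edge $e_{i_{L+1}}$. The sets $Y_{i_pi_{p+1}}$ for $p=0,1,\dots,L$ now form a tail, and so do those for $p=2L+1,2L,\dots,L+1$. The site has been split into two connected sets, each containing a tail, and its neighbourhood has not changed.

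Take a bad graph $G$ and perform this operation at any $m$ of its fixed sites. The result $G'$ is in $\ca_n$. We bound the number of ways in which a given $G'$ can arise; the implicit constants depend only on $r$.

Every tail of $G'$ has a link containing an end of a deleted edge, since otherwise it would be a tail of $G$. There are $O(m)$ such ends. A tail is connected and has bounded size and degrees, so only $O(m)$ vertices of $G'$ lie in tails. Each modified site $C$ is the union of two connected sets that meet these vertices and have bounded size and degrees. Hence $G'$ offers $O(m^2)$ candidates for $C$. Since $N_G(C)=N_{G'}(C)$, there are then $O(1)$ possibilities for the edges of $G$ meeting $C$.

Thus $G'$ arises in at most $(\kappa m^2)^m/m!$ ways, for a constant $\kappa$. For $m\le cn/2$ the proportion of bad graphs is consequently at most
\[
\frac{(\kappa m^2)^m/m!}{\binom{\lceil cn\rceil}{m}}\le\Big(\frac{2\kappa m^2}{cn}\Big)^m .
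\]
With $m=\lfloor\sqrt{cn/(4\kappa)}\rfloor$ this is at most $2^{-m}$. \qed

\section{Blockers for $\ex(k+1)\cb$}\label{sec.blockers}

Let $k\ge1$, let $s=a(k+1)-1$, and let $h$ be the largest number of vertices of a graph in $\cb$. We will apply Theorem~\ref{thm.chain} to $\ca=\ex(k+1)\cb$ with three choices of $\cp$. In each case $L$ is sufficiently large in terms of $k$ and $\cb$.

\begin{lemma}\label{lem.use}
Let $L\ge(k+1)h$, and let $G\in\ex(k+1)\cb$ have an irrelevant chain of length $L$ with core $Q$ and union $X$.
\begin{itemize}
\item[(a)] Any $a$ vertices of $Q$ together with any $h$ consecutive links induce a $\cb$-subgraph. In particular $|Q|\le s$.
\item[(b)] If $Z\subseteq Q$ and $G[X\cup Z]$ has $k$ disjoint $\cb$-subgraphs, then $Z$ is a blocker of $G$.
\item[(c)] Every subset of $Q$ of size $ak$ is a blocker. So if $|Q|=s$, then $Q$ is an $a$-fold blocker.
\end{itemize}
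\end{lemma}

\begin{proof}
For (a), contract one of the first $a$ links onto each of the $a$ vertices, and contract each remaining link to a vertex. We obtain the complete join of $K_a$ with a path on $h-a$ vertices, which contains a graph of $\cb$. If $|Q|\ge a(k+1)$, this gives $k+1$ disjoint $\cb$-subgraphs.

For (b), if $G-Z$ has a $\cb$-subgraph, then so has $G-Z-X$. That subgraph is disjoint from the $k$ given ones, a contradiction. Part (c) follows from (a) and (b), since $s-ak=a-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.ep}}

Take $\cp=\ex k\cb$. Since $\apex^1\cp\subseteq\ca$, we have $\gamma(\ca)\ge2\gamma(\cp)$. By Theorem~\ref{thm.chain}, with the required probability $R_n$ has an irrelevant chain of length $L$, with core $Q$, say. If $|Q|\ge ak$, apply Lemma~\ref{lem.use}(c). Otherwise note that any link together with $Q$ contains $k$ disjoint $\cb$-subgraphs, so $Q$ is a blocker by Lemma~\ref{lem.use}(b). \qed

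\subsection{Many disjoint minors}

For $F\in\ex\cb$, add $a-1$ pairwise non-adjacent new vertices whose neighbourhoods are independent uniformly random subsets of $V(F)$. Let $p(F)$ be the probability that the result is in $\ex\cb$.

\begin{lemma}\label{lem.moment}
Let $a\ge2$ and $\beta>\gamma(\cf)$. For all sufficiently large $g$,
\[
\sum_{F\in(\ex\cb)_n}p(F)^g=O(\beta^nn!).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem.sites} to the classes $\cf\subseteq\ex\cb$ with $D=\lambda+a$. The exceptional graphs contribute $O(\beta^nn!)$. Let $F$ be any other graph, and suppose that all the new vertices are joined to all vertices of some site, with core $Q$.

Contract a separate link onto each vertex of $Q$ and onto each new vertex. Some link $Y$ remains, and we obtain as a minor the complete join of $F[Y\cup Q]$ with $K_{a-1}$. This join is not in $\ex\cb$, because $F[Y\cup Q]\notin\cf$. The sites are disjoint, so
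\[
p(F)\le(1-2^{-(a-1)r})^{cn}=e^{-\eta n}
\]
for a constant $\eta>0$. By (F2), any $g\ge(\ln\lambda)/\eta$ will do.
\end{proof}

Let $\cj_m$ be the class of graphs with a set $Q$ of at most $m$ vertices such that no $k+1$ $\cb$-subgraphs, repetitions allowed, have pairwise disjoint intersections with $Q$. Such a set $Q$ is a blocker, and enlarging it preserves its defining property. The class $\cj_m$ is admissible, and $\rd^a_s\cb\subseteq\cj_s\subseteq\ex(k+1)\cb$.

\begin{lemma}\label{lem.J}
Let $\beta>\gamma(\cf)$. If $k$ is sufficiently large and $m\in\{s-1,s\}$, then $\gamma(\cj_m)\le2^m\beta$.
\end{lemma}

\begin{proof}
If $a=1$, then $\cf=\ex\cb$ and $\cj_m\subseteq\apex^m\cf$. So let $a\ge2$. Consider $G\in(\cj_m)_{n+m}$ with $|Q|=m$, and put $F=G-Q$.

Let $g=\lceil k/(a-1)\rceil$. Since $\lfloor(s-1)/(a-1)\rfloor=k+g$, the set $Q$ contains $k+g$ disjoint sets $T$ of size $a-1$. At most $k$ of them have $G[V(F)\cup T]\notin\ex\cb$, so we can choose $g$ with $G[V(F)\cup T]\in\ex\cb$. We specify $Q$, these $g$ sets and $G[Q]$, then $F$, and then the edges between $Q$ and $F$. This gives
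\[
|(\cj_m)_{n+m}|\le n^{O(1)}\,2^{mn}\sum_{F\in(\ex\cb)_n}p(F)^g .
\]
Now apply Lemma~\ref{lem.moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.structure}]
We have $\apex^s\cf\subseteq\rd^a_s\cb\subseteq\ca$, so $\gamma(\ca)\ge2^s\gamma(\cf)$. Take $\cp=\cj_{s-1}$. Lemma~\ref{lem.J} with $\beta=\frac32\gamma(\cf)$ gives $\gamma(\cp)<\gamma(\ca)$ for large $k$. By Theorem~\ref{thm.chain} it suffices to consider a graph $G\in\ca$ with an irrelevant chain $X_1,\dots,X_L$. Let $Q$ be its core, so $|Q|\le s$.

Suppose $|Q|\le s-1$. For each $i$ let
\[
{\mathcal H}_i=\{T\subseteq Q: G[X_i\cup T]\notin\ex\cb\}.
\]
Since $G[X_i\cup Q]\notin\cj_{s-1}$, the family ${\mathcal H}_i$ has $k+1$ pairwise disjoint members, where the empty set may be repeated. If $L>k2^{2^s}$, then some $k+1$ links have the same family. Using a different link for each of the $k+1$ members gives $k+1$ disjoint $\cb$-subgraphs, a contradiction. So $|Q|=s$. By Lemma~\ref{lem.use}(c), $Q$ is an $a$-fold blocker and $\tau(G)\le ak$.

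If $L\ge(s+1)h$, any set $Z$ of at most $s$ vertices misses some $h$ consecutive links. We apply Lemma~\ref{lem.use}(a) to these links. If $|Z|<ak$, then $Z$ misses $a$ vertices of $Q$, so it is not a blocker. If $Z$ is an $a$-fold blocker, then it contains every $a$-element subset of $Q$, so $Z=Q$.

Finally, we have shown that $\gamma(\ca)=\gamma(\rd^a_s\cb)\le\gamma(\cj_s)$ for large $k$. Lemma~\ref{lem.J} with $\beta$ arbitrarily close to $\gamma(\cf)$ gives the asymptotic formula.
\end{proof}

\subsection{Classes with all fans but not all $2$-fans}

In this subsection $a=2$. Put $\gamma_l=\gamma(\rd_l\cb)$ for $l\ge1$, so that $\gamma_1=\gamma(\ex\cb)$. Let $\cd^l_n$ be the set of graphs on $[n+l]$ whose last $l$ vertices form an independent $2$-fold blocker. Then $|\cd^l_n|=\gamma_l^{n+o(n)}n!$.

Let $w(F)$ be the number of ways to join a new vertex to $F$ so that the result is in $\ex\cb$. As observed in \cite[Lemma 3.8]{kur},
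\[
|\cd^l_n|=\sum_{F\in(\ex\cb)_n}w(F)^l,
\]
so the Cauchy--Schwarz inequality shows that $\ln\gamma_l$ is convex in $l$. We need to exclude one case of equality.

\begin{lemma}\label{lem.strict}
If $\gamma_2>\gamma_1$ and $\gamma_2^2=\gamma_1\gamma_3$, then $\gamma_2\ge2\gamma_1$.
\end{lemma}

\begin{proof}
Let $\Phi_i$ be a path with $i$ inner vertices, rooted at its ends, together with a third root joined to all the inner vertices. Each $\Phi_i$ is a rooted minor of $\Phi_{i+1}$. Hence there is $D\ge3$ such that all $\Phi_i$ with $i\ge D$ have the same $h$-folio.

Write $u=n+1$ and $v=n+2$. Apply Lemma~\ref{lem.sites} to $\ex\cb\subseteq\rd_2\cb$ with $\beta\in(\gamma_1,\gamma_2)$. For suitable $c$ and $r$, almost all graphs in $\cd^2_n$ have $cn$ sites as in that lemma that avoid $u$ and $v$. Each link together with its core induces a $\cb$-subgraph, so each core contains $u$ and $v$.

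Fix $j\ge4$. A \emph{thread} of $G$ is a path on $j$ vertices, all of degree $2$ in $G-v$. The number of threads takes $O(n)$ values. So there are $M=M(n)$ and a family $\cg_n\subseteq\cd^2_n$ of size $\gamma_2^{n+o(n)}n!$ whose members all have these sites and exactly $M$ threads. We estimate $M$ from both sides.

\emph{Upper bound.} Let $\cg_n'=\{G-v:G\in\cg_n\}$. A graph $G'\in\cg'_n$ comes from at most $w(G'-u)$ members of $\cg_n$. By Cauchy--Schwarz $|\cg_n|^2\le|\cg'_n|\,|\cd^3_n|$, and so $|\cg_n'|\ge\gamma_1^{n+o(n)}n!$.

Put $\theta=3\lambda\gamma_1^{3-j}$, and suppose $M>2j\theta n$. A thread meets fewer than $2j$ threads, so each $G'\in\cg'_n$ contains $m=\lceil\theta n\rceil$ disjoint threads. Shortening each to three vertices gives a graph in $\ex\cb$ on $n+1-(j-3)m$ vertices. We recover $G'$ by subdividing $m$ of its edges and labelling the new vertices. Hence
\[
|\cg'_n|\le(n+1)!\,\gamma_1^{n-(j-3)m+o(n)}\binom{\lambda(n+1)}{m}\le n!\,\gamma_1^{n+o(n)}(e/3)^m,
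\]
which is impossible for large $n$. Thus $M\le2j\theta n$ for all large $n$.

\emph{Lower bound.} Fix a small $\delta>0$. Take $G\in\cg_n$ and choose $m=\lceil\delta n\rceil$ of its sites. Clean each chosen site, and let $y\in Y_0$ and $y'\in Y_{D+1}$ be the ends of $e_1$ and $e_{D+1}$. Remove all edges meeting $Y_1\cup\dots\cup Y_D$. Insert a path from $y$ to $y'$ that passes through the vertices of these links, in increasing order, and then through $j$ new vertices. Join the new vertices to $v$ arbitrarily.

In the result, $\{u,v\}$ is still a $2$-fold blocker. Indeed, contracting $Y_1,\dots,Y_D$ and deleting edges produces a copy of $\Phi_D$ rooted at $y,y',v$. By (F5) we may replace it with any longer $\Phi_i$, and we may then delete edges at $v$.

Put $N=n+jm$. There are $N!/n!$ ways to label the new vertices from $[N]$ while keeping the order of the old labels. So we have at least
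\[
|\cg_n|\binom{\lceil cn\rceil}{m}2^{jm}\,\frac{N!}{n!}
\]
constructions of graphs in $\cd^2_N$.

Each resulting graph has at most $M+\kappa_jm$ threads, where $\kappa_j$ depends only on $j$ and $r$. Suppose we know which $m$ threads consist of the new vertices, and suppress them. Each modified site is then a connected set of at most $r$ vertices of degree at most $r$. It contains a known edge and has its original neighbourhood. So there are at most $\kappa$ ways to restore each site, where $\kappa$ depends only on $r$. Thus each graph is constructed at most $\kappa^m\binom{M+\kappa_jm}{m}$ times, and
\[
\gamma_2^{\,jm+o(n)}\ge\Big(\frac{2^j}{\kappa}\cdot\frac{cn-m}{M+\kappa_jm}\Big)^m .
\]
Choose $\delta\le\min(c/2,\,j\theta/\kappa_j)$, insert the upper bound on $M$, and let $n\to\infty$. We get
\[
\gamma_2^{\,j}\ge\frac{2^jc}{6\kappa j\theta}=\frac{c\,2^j\gamma_1^{j-3}}{18\kappa\lambda j}.
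\]
The constants $c,\kappa,\lambda$ do not depend on $j$, so letting $j\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.two}]
The function $\phi(l)=\ln\gamma_l-\frac{l-1}2\ln2$ is convex. By Lemma~\ref{lem.strict} it is not constant on $\{1,2,3\}$. Therefore
\begin{equation}\label{eq.convex}
\phi(l)<\max(\phi(1),\phi(l'))\qquad\text{whenever }1<l<l' .
\end{equation}
For $0\le j\le k$, the class $\apex^j(\rd_{2(k-j)+1}\cb)$ is contained in $\ca$ and has growth constant $2^ke^{\phi(2(k-j)+1)}$. Also $\gamma_{2k}=2^{k-1/2}e^{\phi(2k)}$. By (\ref{eq.convex}), the admissible class
\[
\cp=\rd_{2k}\cb\ \cup\ \bigcup_{j=1}^{k-1}\apex^j(\rd_{2(k-j)+1}\cb)
\]
satisfies $\gamma(\cp)<\gamma(\ca)$. By Theorem~\ref{thm.chain} we may consider a graph $G\in\ca$ with an irrelevant chain $X_1,\dots,X_L$. Its core $Q$ has at most $2k+1$ vertices.

At most $k$ links induce $\cb$-subgraphs. For each other link $X_i$, record the set of $q\in Q$ with $G[X_i\cup\{q\}]\notin\ex\cb$. Since $L$ is large, some $k+1$ of these links, none among the last $(k+1)h$, give the same set $I$. Put $j=|I|$ and $l=|Q\setminus I|$.

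Each vertex of $I$ forms a $\cb$-subgraph with any one of these links. Pairs from $Q\setminus I$ form $\cb$-subgraphs with the last links, by Lemma~\ref{lem.use}(a). Hence $j+\lfloor l/2\rfloor\le k$.

For any of the chosen links $X_i$, the set $Q\setminus I$ is a $2$-fold blocker of $G[X_i\cup Q]-I$. As $G[X_i\cup Q]\notin\cp$, either $j=k$, or $j=0$ and $l=2k+1$. In the first case $I$ is a blocker of $G$, by Lemma~\ref{lem.use}(b). In the second case $Q$ is a $2$-fold blocker of $G$, by Lemma~\ref{lem.use}(c).

Finally, $\apex^l\cf\subseteq\rd_l\cb$ gives $\gamma_l\ge2^l$, so $\phi(l)\to\infty$. Let $k_1$ be the least $k\ge1$ with $\phi(2k+1)\ge\phi(1)$. For $k<k_1$ we have $\gamma_{2k+1}<2^k\gamma_1$. For $k>k_1$, (\ref{eq.convex}) gives $\gamma_{2k+1}>2^k\gamma_1$. In either case the smaller class has exponentially small probability.
\end{proof}

\section{Analytic combinatorics for $\ex(k+1)K_t$}\label{sec.Kt}

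In this section $\cb=\{K_t\}$ with $t\ge4$, and $k$ is large. So $a=t-2$, the class $\cf$ consists of the forests, and $\gamma(\cf)=e$. We keep $s=a(k+1)-1$, and take $\lambda$ for the class $\ex K_t$. As in \cite{kur}, we encode neighbourhoods of blocker vertices by colours. The full edges used below adapt the nice core tree of that paper. All generating functions are exponential.

\subsection{Coloured graphs and their blocks}

In a \emph{coloured graph} $F$, each vertex is assigned a subset of $[s]$. For $T\subseteq[s]$, form $F^T$ by adding a clique on a disjoint copy of $T$ and joining each $i\in T$ to the vertices with colour $i$. Let $\cd$ be the class of coloured graphs $F$ with $F^T\in\ex K_t$ whenever $|T|=t-3$. It contains all coloured forests.

\begin{lemma}\label{lem.reduce}
We have $|(\ex(k+1)K_t)_n|\sim\binom ns2^{\binom s2}|\cd_{n-s}|$.
\end{lemma}

\begin{proof}
The right side counts pairs $(G,Q)$, with $|Q|=s$, such that $Q$ is an $a$-fold blocker of the graph $G^*$ obtained by making $Q$ a clique. Each such $G$ is in $\ex(k+1)K_t$ and occurs in at most $n^s$ pairs.

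In the proof of Theorem~\ref{thm.structure}, all but a proportion $e^{-\Omega(\sqrt n)}$ of the graphs have a unique $a$-fold blocker $Q$ of size $s$, and it is the core of an irrelevant chain with union $X$. It suffices to show that $Q$ is then an $a$-fold blocker of $G^*$. Let $Z\subseteq Q$ have size $ak$. If $G^*-Z$ has a minor $K_t$, then so has $G^*-Z-X$. The last graph is a minor of $G-Z$, as we see by contracting a link onto each vertex of $Q\setminus Z$. This contradicts the fact that $Z$ is a blocker of $G$.
\end{proof}

By a \emph{block} we mean a maximal $2$-connected subgraph or a bridge.

\begin{lemma}\label{lem.blocks}
A coloured graph is in $\cd$ if and only if each component is. A connected coloured graph $F$ is in $\cd$ if and only if each block $J$ is in $\cd$ after every $v\in V(J)$ receives all colours occurring in its component of $F-E(J)$. A block in $\cd$ has at most $2\binom s{t-3}$ vertices with $t-3$ or more colours.
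\end{lemma}

\begin{proof}
The conditions are necessary, by deletion and contraction. For sufficiency, let $F=F_1\cup F_2$, where $F_1$ and $F_2$ share just one vertex $v$, and consider a model of $K_t$ in $F^T$. At most $t-2$ branch sets meet $T\cup\{v\}$. The others are pairwise adjacent, so they all lie on one side, say in $F_1-v$. Since $T$ is a clique, we still have a model after deleting $F_2-v$ and giving $v$ all colours of $F_2$. Induction gives the statement on blocks. The same argument without $v$ gives the statement on components.

Any three vertices of a $2$-connected graph lie in distinct branch sets of a minor $K_3$. So in a block in $\cd$, no three vertices share $t-3$ colours.
\end{proof}

For $I\subsetneq[s]$, let $W_I(x)$ count the rooted connected graphs in $\cd$ in which the set of colours used is $I$. A set of $s-1$ colours contains $k$ disjoint subsets of size $t-3$. So the number of graphs in $\cd_n$ missing a given colour is at most $2^{(s-1)n}\sum_Fp(F)^k$. By Lemma~\ref{lem.moment} with $\beta=3e/2$, each $W_I$ converges for
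\[
|x|<\rho_1:=\frac4{3e2^s}.
\]
Also $\rho_1<2^{-s}$, and for large $k$ fact (F2) gives
\[
\sum_{|I|<t-3}W_I(2^{-s})\le s^t\sum_{n\ge1}n(\lambda2^{t-s})^n<\frac1{2\lambda}.
\]

Let $B\big((z_I)_{I\subsetneq[s]},z\big)$ count the blocks in $\cd$, where $z_I$ marks vertices with colour set $I$ and $z$ marks vertices with all colours. By Lemma~\ref{lem.blocks}, $B$ has bounded degree in $z$ and in the $z_I$ with $|I|\ge t-3$. By (F2), it converges whenever $\sum_{|I|<t-3}|z_I|<1/\lambda$. Consequently
\begin{equation}\label{eq.conv}
B\big((W_I(x))_{I\subsetneq[s]},z\big)\ \text{ converges for $|x|<\rho_1$ and all $z\in\mathbb C$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm.Kt}}

Call a rooted connected coloured graph \emph{planted} if it is in $\cd$ after its root receives all colours. Let $Y_I(x)$ count the planted graphs whose set of colours is $I$, and put $y=Y_{[s]}$. Define
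\[
E(x,z)=B\big((Y_I(x))_{I\subsetneq[s]},z\big),\qquad V(x,z)=2^sx\exp(E_z(x,z)).
\]
The coefficients of $Y_I$ are at most those of $W_I$. By (\ref{eq.conv}), $E$ and $V$ converge for $|x|<\rho_1$ and all $z$.

By Lemma~\ref{lem.blocks}, a planted graph consists of a coloured root and a set of blocks at the root, with planted graphs attached at their other vertices. The only condition is that each of these blocks is in $\cd$ when the root receives all colours and the other vertices receive the colour sets of their planted graphs. Hence
\[
y=\Phi(x,y),\qquad\text{where}\quad\Phi(x,z)=V(x,z)-\sum_{I\subsetneq[s]}Y_I(x).
\]
The subtracted series counts exactly the terms of $V$ in which some colour is missing. So $\Phi$ has non-negative coefficients, and they dominate those of $xe^z$.

Let $\rho>0$ be the radius of convergence of $y$. Counting coloured trees gives $\rho\le1/(e2^s)<\rho_1$, and the inequality $y\ge xe^y$ shows that $y(\rho)$ is finite. Differentiating the equation for $y$ shows that $\Phi_z(x,y(x))<1$ for $0<x<\rho$. Then $\Phi_z(\rho,y(\rho))=1$, for otherwise $y$ would be analytic at $\rho$, contrary to Pringsheim's theorem.

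Thus $y$ satisfies the smooth implicit-function schema \cite[Theorem VII.3]{fs}. All its coefficients after the constant term are positive. So $y$ extends analytically to a $\Delta$-domain at $\rho$, in which
\begin{equation}\label{eq.sqrt}
y(x)=y(\rho)-b\sqrt{1-x/\rho}+O(|1-x/\rho|),\qquad b>0 .
\end{equation}

Let $C(x)$ count the connected graphs in $\cd$. For such a graph, consider the tree whose nodes are its vertices and its blocks, with each block joined to the vertices it contains. An edge of this tree splits the vertices of the graph into two sides. Call the edge \emph{full} if all colours occur on both sides. An edge on the path between two full edges is full, so the full edges form a subtree.

Suppose there is no full edge. Orient each edge away from a side that misses a colour, and take a sink. According as the sink is a block or a vertex, such graphs are dominated by
\[
B\big((W_I(x))_{I\subsetneq[s]},0\big)\qquad\text{or}\qquad2^sx\exp\Big(\sum_{I\subsetneq[s]}W_I(x)/x\Big).
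\]
So their generating function converges for $|x|<\rho_1$.

Now take a graph with a full edge, and mark one of its vertices. Let $\omega$ be the node of the full subtree nearest to the mark. By Lemma~\ref{lem.blocks}, the graph decomposes at $\omega$ into a structure counted by $E(x,y)$ if $\omega$ is a block, and by $V(x,y)$ if $\omega$ is a vertex.

The structures that occur are exactly those in which some edge at $\omega$ is full, and the edge from $\omega$ towards the mark, if there is one, is not full. This condition depends on the attached planted graphs only through their colour sets and through which of them contains the mark. It also implies that the mark is not in an attached planted graph with all colours.

Hence these marked graphs are counted by $\Psi(x,y(x))$, where $\Psi(x,z)$ has non-negative coefficients bounded by those of $x(E_x+V_x)$. The series $\Psi$ contains the term $xz$, which comes from a marked vertex with all colours joined by a bridge to a planted graph with all colours. So $\Psi_z(\rho,y(\rho))>0$, and $xC'(x)$ has an expansion of the form (\ref{eq.sqrt}).

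Integrating, we see that $C(x)$, and therefore the generating function $e^{C(x)}$ of $\cd$, has an expansion
\[
c_0+c_1(1-x/\rho)+c_2(1-x/\rho)^{3/2}+O(|1-x/\rho|^2),\qquad c_2>0,
\]
in a $\Delta$-domain at $\rho$. The transfer theorem \cite[Theorem VI.3]{fs} gives $|\cd_n|\sim c'n^{-5/2}\rho^{-n}n!$ with $c'>0$. Lemma~\ref{lem.reduce} completes the proof. \qed

\section{The class $\ex(k+1)\{K_{2,3},K_4\}$}\label{sec.outer}

Let $\cb=\{K_{2,3},K_4\}$, so that $\ex\cb$ is the class of outerplanar graphs and $a=2$. Fix $k\ge2$ and put $l=2k+1$. Our construction resembles the generalised wheels of \cite{km1}.

A \emph{network} is a single edge or a $2$-connected outerplanar graph, with an unlabelled source and sink that are consecutive on its outer cycle. Let $\tilde D(x)$ count networks, and let $F(x)$ count rooted connected outerplanar graphs. We use the following facts from \cite[Theorem 1.6 and Lemmas 8.3--8.5]{kur}. The equation $2^lF(x)\tilde D(F(x))=1$ has a positive root $\sigma$ strictly inside the disc of convergence of its left side, and
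\[
|(\rd_l\cb)_n|\le e^{O(\sqrt n)}\sigma^{-n}n!,\qquad\sigma^{-1}>2^k\gamma(\ex\cb).
\]
Together with Theorem~\ref{thm.two}, they give
\begin{equation}\label{eq.outer}
|(\ex(k+1)\cb)_n|\le e^{O(\sqrt n)}\sigma^{-n}n! .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}]
The upper bound is Theorem~\ref{thm.ep}. For the lower bound, form a \emph{bead} from a network by substituting a rooted connected outerplanar graph for each vertex other than the sink, and assigning a subset of $[l]$ to the source. Beads are counted by $2^lF(x)\tilde D(F(x))$. By the supercritical sequence schema \cite[Theorem V.1]{fs}, there are $\Theta(\sigma^{-n}n!)$ sequences of beads of total size $n$.

Prefix such a sequence with $3l$ beads, each a single edge whose source has all colours. Close the sequence cyclically, identifying the sink of each bead with the source of the next, and call the identified vertices \emph{joints}. Add an independent set $Q$ of $l$ vertices with the largest labels, joined to the joints according to their colours. Call the result $G$.

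Given the oriented edge of the first bead, we can recover the sequence. Indeed, after deleting $Q$ and that edge, the other networks are the blocks on the path between its ends. So we obtain at least $n^{-O(1)}\sigma^{-n}n!$ distinct graphs on $[n]$.

We claim that $G\in\ex(k+1)\cb$. Delete one joint and all but one vertex of $Q$. What remains is a subgraph of a graph formed from a fan by gluing networks along the edges of its path and attaching outerplanar graphs at vertices. Such a graph is outerplanar. So a $\cb$-subgraph with at most one vertex in $Q$ contains every joint. Among any $k+1$ disjoint $\cb$-subgraphs, one has at most one vertex in $Q$. But deleting all joints leaves an outerplanar graph, which proves the claim.

Finally, suppose $Z$ is a blocker of $G$ with $|Z|\le2k$. It misses three consecutive joints of the prefix. These form a minor $K_4$ with any two vertices of $Q$, so $Z=Q\setminus\{q\}$ for some $q\in Q$. But $q$ and a cycle through all the joints give a minor $K_4$ in $G-Z$. Hence $\tau(G)>2k$, and the lower bound follows from (\ref{eq.outer}).
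\end{proof}

\section{Concluding remarks}\label{sec.concl}

For $a\ge3$ and small $k$, Theorem~\ref{thm.ep} bounds $\tau(R_n)$ but does not identify the dominating subclass. Does a typical graph always belong to one of the classes $\rd^j_{j(k+1)-1}\cb$ with $1\le j\le a$? Theorems~\ref{thm.ep} and~\ref{thm.two} give a positive answer for $a\le2$. It would also be interesting to know for which $\cb$ the error probability is exponentially small, as it is in Theorem~\ref{thm.km} and for $K_4$ in \cite{kur}.

Our results are for fixed $k$, and Theorem~\ref{thm.structure} fails when $k$ is a large multiple of $\log n$. To see this, take $\cb=\{K_4\}$. Any graph in which a fixed set of $3k+2$ vertices covers all edges belongs to $\ex(k+1)K_4$. By (F2), the number of these graphs is at least
\[
2^{(k+1)(n-3k-2)}(2\lambda n)^{-n}\,|(\rd_{2k+1}K_4)_n|,
\]
and the factor in front tends to infinity for $k=\lceil2\log_2n\rceil$. We do not know the largest range of $k=k(n)$ in which Theorem~\ref{thm.structure} remains true.

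\end{document}
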